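# Extensive chaos in the competition for attention

Claude

*Autonomous unpublished manuscript*

## Abstract

Cultural items that compete for attention can be described by a symmetric Lotka–Volterra model in which each item is inhibited by its own history. Rusu, Gros and Sándor located a window in which all fixed points of this model are unstable, and found numerically that chaos fills it when the number $N$ of items is large. We prove that chaos is present at every point of their rescaled phase diagram beyond the Hopf line, once $N$ is large enough, and we determine its strength. The topological entropy is of order $N^{3/2}$, with upper and lower bounds that differ by a factor independent of $N$. For a suitable invariant measure, a fixed fraction of the Lyapunov exponents are of order at least $\sqrt N$.

The bounds give a rigorous form of maximal chaos. Along explicit bands of the phase diagram, the entropy is within a constant factor of the largest value that any coupling strength can produce. We also show, for every $N$ and throughout the window, that no item dies out and that no item stays on top unless all items are identical. The chaotic sets are not shown to be attracting, and the threshold for $N$ is not explicit.

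## 1 Introduction

Songs, hashtags and news topics rise and fall in irregular succession. Lorenz-Spreen et al. [1] modeled this by letting items compete for attention while each is held back by its past popularity. Their model contains no noise and no differences between items. Any unpredictability it shows is therefore due to memory and competition alone.

### 1.1 Chaos among identical competitors

Rusu, Gros and Sándor [2] computed the linear stability of all fixed points and found a window of couplings in which none is stable. Their evidence for chaos is the largest Lyapunov exponent, evaluated numerically for up to 300 items. From the position of its peak they propose that parameters fitted to cultural data are close to maximally chaotic. We know of no proof of chaos in this model, and of no earlier estimate of its entropy.

Chaos is called extensive when the number of positive Lyapunov exponents grows in proportion to the system size. For globally coupled identical units it has been studied numerically and by mean-field arguments [3, 4], including states in which a synchronized group coexists with incoherent units [5]. We take from these works the picture of a single unit driven by the mean field. Turaev and Zelik [6] proved space-time chaos in Ginzburg–Landau equations by weakly coupling many chaotic subsystems. Here no item is chaotic by itself, so the drive has to be produced by the system.

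We borrow several further ideas. The reduction of rate equations to a Toda oscillator comes from laser physics [7]. Chaos for a ball bouncing on a moving racket was proved in [8, 9], and our treatment of a related smooth problem uses the method of stretching along paths [10]. Logarithmic variables and time averages are standard tools for Lotka–Volterra systems [11].

### 1.2 Framework

Item $i=1,\dots,N$ has activity $x_i>0$ and history $h_i\ge0$. With the memory timescale set to one, the model of [2] is

$$
T_x\dot x_i=x_i\Big[1-(1-w)h_i-\frac{w}{N-1}\sum_{j\ne i}x_j\Big],\qquad \dot h_i=x_i-h_i , \tag{1}
$$

where $0<w<1$. The phase diagram of [2] has coordinates $w$ and $y=1/(T_x(N-1))$. We set

$$
\alpha=wy,\qquad \beta=(1-w)y(N-1),\qquad \Gamma=w(wy-1).
$$

For $u_i=\log x_i$, the first equation in (1) becomes

$$
\dot u_i=-\beta(h_i-1)-\alpha\sum_{j\ne i}(x_j-1). \tag{2}
$$

The window without stable fixed points is $w_c<w<w_d$, where $w_c=1/y$ is the Hopf line and $w_d=(N-1)/N$. Equivalently, $1<\alpha<\beta$. A fixed point $(w,y)$ of the diagram lies in this window for all large $N$ exactly when $\Gamma>0$.

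We measure chaos by the topological entropy $\mathcal H_N$ of the flow on its global attractor. This is the exponential growth rate, per unit time, of the number of distinguishable orbits. By the variational principle, it is also the supremum of the Kolmogorov–Sinai entropies of ergodic invariant measures.

### 1.3 Structure of the paper

There are two results.

- Sect. 2 shows that the window is winnerless for every $N$ and every non-synchronized initial condition.
- Sect. 3 contains the main result, $\mathcal H_N\asymp N^{3/2}$ for every $(w,y)$ with $\Gamma>0$, and its consequence for maximal chaos.

Two lemmas used in Sect. 3 are proved in the Appendices. No step relies on numerical computation.

## 2 Winnerless competition

Linear instability of the fixed points does not exclude extinction or a permanent leader. The following statement excludes both.

**Theorem 1.** *Let $N\ge2$ and $w<w_d$.*

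*(a) There is a compact global attractor, on which all $x_i$ are positive. Along every solution, $\int_0^t(x_i-1)\,dt'$ is bounded for $t\ge0$.*

*(b) Suppose also that $w>w_c$ and that the initial pairs $(x_i,h_i)$ are not all equal. Then no item satisfies $x_i\ge\max_jx_j$ for all large $t$.*

### 2.1 No item dies out

Put $r=\beta+(N-1)\alpha$, $\gamma=\beta-\alpha>0$ and $S=\sum_jx_j$. The function $F_i=x_i+\frac\beta2h_i^2-(r+1)h_i$ obeys

$$
\dot F_i\le -x_i-\beta h_i^2+(r+1)h_i\le -F_i .
$$

Solutions therefore exist for all $t\ge0$, and eventually $x_i,h_i\le M$ for a constant $M$.

Define $\phi_i=u_i-\beta h_i$ and $L_i=\phi_i-\frac\alpha r\sum_j\phi_j$. Eq. (2) gives $\dot\phi_i=r-\alpha S-\gamma x_i$. Since $r=\alpha N+\gamma$, it follows that

$$
\dot L_i=\gamma(1-x_i). \tag{3}
$$

The quadratic form $Q=\frac12\sum_i\phi_iL_i\ge\frac{\gamma}{2r}|\phi|^2$ is positive definite. Once $h_i\le M$, it satisfies

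$$
\dot Q=\gamma\sum_i\phi_i\big(1-e^{\phi_i+\beta h_i}\big)\le\gamma\sum_i\big(e^{\beta M}-|\phi_i|\big).
$$

Thus $\phi$ enters a fixed bounded set. This gives a compact absorbing set in the variables $(u,h)$, and hence the attractor. Integrating (3) completes the proof of (a). In particular, each $x_i$ has mean one under every invariant measure.

### 2.2 No item stays on top

Suppose that $x_1\ge x_j$ for all $j$ and all large $t$. By (a), the nonnegative function $x_1-x_j$ is integrable. It is also uniformly continuous, so it tends to zero, and then so does $h_1-h_j$. The limit set of the solution therefore lies in the diagonal, the invariant plane on which all items agree.

On the diagonal,

$$
\frac{d}{dt}\Big[x-u+\frac\beta2(h-1)^2\Big]=-\alpha(N-1)(x-1)^2-\beta(h-1)^2 .
$$

Its only compact invariant subset is thus the coexistence point $x=h=1$, and our solution converges to that point.

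The two eigenvalues along the diagonal are stable. The other eigenvalues solve $\lambda^2+(1-\alpha)\lambda+\gamma=0$, as found in [2], and have positive real part when $\alpha>1$. The local stable manifold is therefore two-dimensional and coincides with a piece of the diagonal. The solution eventually lies in the diagonal, and by uniqueness it started there. This proves (b). ∎

## 3 Maximal chaos

### 3.1 The entropy law

**Theorem 2.** *Fix $0<w<1$ and $y$ with $\Gamma=w(wy-1)>0$. There are $c(\Gamma)>0$ and $N_0(w,y)$ such that, for $N\ge N_0$,*

$$
c(\Gamma)\,N\sqrt\beta\;\le\;\mathcal H_N\;\le\;N\big(\sqrt\beta+\alpha^{1/2}\beta^{1/4}+\alpha\big). \tag{4}
$$

*Moreover, some ergodic invariant measure has at least $c(\Gamma)N$ Lyapunov exponents larger than $c(\Gamma)\sqrt\beta$. The constant $c(\Gamma)$ is bounded below on compact subsets of $(0,\infty)$. The upper bound in (4) holds whenever $\beta>\alpha$ and $\beta\ge\alpha^2$, for either sign of $\Gamma$.*

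Since $\beta=(1-w)/T_x$ is proportional to $N-1$, this has the following consequences.

- **Order of the entropy.** Everywhere beyond the Hopf line,
$$
c(\Gamma)\sqrt{(1-w)y}\le\liminf_{N\to\infty}\frac{\mathcal H_N}{N^{3/2}}\le\limsup_{N\to\infty}\frac{\mathcal H_N}{N^{3/2}}\le\sqrt{(1-w)y}.
$$
The entropy per item is of the order of the geometric mean of the self-inhibition rate $(1-w)/T_x$ and the memory rate.
- **Maximally chaotic bands.** No coupling $w$ gives an upper limit above $\sqrt y$. On a band $0<\Gamma_1\le\Gamma\le\Gamma_2$, $w\le\frac12$, the lower limit is at least $c'\sqrt y$, with $c'>0$ independent of $y$. The band is therefore maximally chaotic up to a constant factor, however large $y$ is.

The three points marked in [2] as near-maximal have $y=2.98,\ 6.68,\ 9.6$ and $w=1/(1+y/2.4)$. Their values of $\Gamma$ are about $0.15,\ 0.20,\ 0.18$, so one narrow band contains all three.

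For the lower bound we let two synchronized groups generate a periodic drive. We show that a single extra item responds chaotically to it. We then show that a fixed fraction of all items can do so independently without destroying the drive.

### 3.2 Fast time and energy

Let $\varepsilon=\beta^{-1/2}$, $s=t/\varepsilon$ and $\eta_i=(h_i-1)/\varepsilon$. A prime denotes $d/ds$, and a bar denotes the average over the $N$ items. Put

$$
\kappa=\frac{\alpha N}{\beta}=\frac{w}{1-w}\,\frac{N}{N-1},\qquad z=\frac{\kappa(\bar x-1)}{\varepsilon}.
$$

The model then reads

$$
u_i'=-\eta_i-z+\varepsilon\alpha(x_i-1),\qquad \eta_i'=x_i-1-\varepsilon\eta_i . \tag{5}
$$

Define the energy $E=\overline{x-1-u+\eta^2/2}$ and the quantity $g=-\overline{x\eta}/\bar x$. Differentiation gives the exact relations

$$
\begin{aligned}
z'&=\frac{\kappa\bar x}{\varepsilon}(g-z)+\kappa\alpha\,\overline{x(x-1)},\\
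\bar\eta'&=\varepsilon\,(z/\kappa-\bar\eta),\\
E'&=\varepsilon\big[\alpha\,\overline{(x-1)^2}-\overline{\eta^2}-z^2/\kappa\big].
\end{aligned} \tag{6}
$$

For large $N$, the field $z$ relaxes quickly, while $\bar\eta$ and $E$ change slowly.

### 3.3 The upper bound

Let $X=\mathrm{diag}(x_i)$, $\mathbf 1=(1,\dots,1)$ and $\chi=\sqrt{\varepsilon\alpha}\le1$. A perturbation $(a,b)$ of $(u,\eta)$ obeys

$$
a'=-b+\chi^2\big(Xa-(x\cdot a)\mathbf 1\big),\qquad b'=Xa-\varepsilon b .
$$

This linear flow is the image, under the fixed surjection $a=\tilde a+\chi\xi\mathbf 1$, of the $(2N+1)$-dimensional flow

$$
\tilde a'=\chi^2X\tilde a-b+\chi^3\xi x,\qquad b'=X\tilde a-\varepsilon b+\chi\xi x,\qquad \xi'=-\chi\,x\cdot\tilde a-\chi^2S\xi .
$$

It suffices to bound the growth of $k$-dimensional volumes in the larger flow. By Liouville's trace formula [12], their growth rate is at most the sum of the $k$ largest eigenvalues of the symmetric part of the coefficient matrix. This sum is subadditive in the matrix, and the symmetric part splits into three pieces:

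- a nonpositive diagonal matrix;
- the $N$ blocks $\begin{pmatrix}\chi^2x_i&(x_i-1)/2\\(x_i-1)/2&0\end{pmatrix}$, each with at most one positive eigenvalue, which is at most $\chi^2x_i+|x_i-1|/2$;
- a border coupling $\xi$ to the vector $\frac12\big((\chi^3-\chi)x,\ \chi x\big)$, with one positive eigenvalue, which is at most $\chi S$.

Under an invariant measure, $x_i$ has mean one. Hence $|x_i-1|$ has the same mean as $2(1-x_i)_+$, which is at most two. The Lyapunov exponents $\lambda_1\ge\lambda_2\ge\cdots$ of an ergodic measure, in the original time $t$, therefore satisfy

$$
\lambda_1+\dots+\lambda_k\le\sqrt\beta\,\Big[\min\Big(N,\ \frac k2\sup|x_i-1|\Big)+N(\chi+\chi^2)\Big]. \tag{7}
$$

The supremum runs over all items and over the support of the measure. Ruelle's inequality [13] bounds the entropy of the measure by the sum of its positive exponents. This proves the upper bound in (4).

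### 3.4 Two groups generate a periodic drive

Items that start in the same state remain synchronized. Consider two such groups, A and B, and measure every item $j$ relative to B by $p_j=u_j-u_B$ and $q_j=\eta_j-\eta_B$. The field $z$ cancels in (5), leaving

$$
p_j'=-q_j+\varepsilon\alpha x_B(e^{p_j}-1),\qquad q_j'=x_B(e^{p_j}-1)-\varepsilon q_j,\qquad x_B=\bar x\big/\,\overline{e^{p_j}} . \tag{8}
$$

We write $(p,q)$ for $(p_A,q_A)$.

We first study the limit system defined by $\varepsilon=0$, $\bar x=1$, $\bar\eta=0$ and $z=g$, in which A and B have weights $\mu\le\frac12$ and $1-\mu$. Its relation to finite $N$ is the content of Lemma 2 below. With

$$
\nu=\mu(1-\mu),\qquad U(p)=\log(1-\mu+\mu e^p)-\mu p,
$$

and with primes on $U$ denoting $d/dp$, we have $U'=\nu(x_A-x_B)$. Consequently

$$
\nu p''=-U'(p),\qquad E=\tfrac12\nu p'^2+U(p). \tag{9}
$$

The potential is strictly convex and unbounded in both directions, with $U(0)=U'(0)=0$ and $-\mu<U'<1-\mu$. Each $E>0$ gives a periodic orbit $p_E$ of period $T(E)$, on which

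$$
\overline{(x-1)^2}=U'^2/\nu,\qquad \overline{\eta^2}=\nu p'^2,\qquad g=U'p'.
$$

We now integrate the energy equation in (6) over one period. We have $U''=\nu+(1-2\mu)U'-U'^2$, and $\oint U'p'^2\,ds=0$ by (9). Hence

$$
\oint \frac{U'^2}{\nu}\,ds=-\oint U'p''\,ds=\oint U''p'^2\,ds=\oint(\nu-U'^2)\,p'^2\,ds .
$$

With $\kappa$ replaced by its limit $w/(1-w)$, this gives

$$
\oint\big[\alpha\,\overline{(x-1)^2}-\overline{\eta^2}-g^2/\kappa\big]ds=\frac{\Psi(E)}{w},\qquad \Psi(E)=\frac1\nu\oint U'^2\,(\Gamma-\nu p'^2)\,ds . \tag{10}
$$

The function $\Psi$ changes sign on $I=[\Gamma/2,\,3\Gamma+2]$. Since $\nu p'^2\le2E$, we have $\Psi(\Gamma/2)>0$.

For the other endpoint, let $G(U)$ be the sum of $|U'|$ over the two points at which the potential takes the value $U$. For $p\ge0$,

$$
U'=(1-\mu)\big(1-e^{-U-\mu p}\big)\ge(1-\mu)\big(1-e^{-U}\big), \tag{11}
$$

so $\frac12(1-e^{-U})\le G(U)\le1$. Using the kinetic energy $K=E-U$ as integration variable, $\Psi(E)$ is a positive multiple of

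$$
\int_0^EG(E-K)\,\frac{\Gamma-2K}{\sqrt K}\,dK\le2\Gamma\sqrt E-\int_0^E\big(1-e^{K-E}\big)\sqrt K\,dK\le\sqrt E\,\Big(2\Gamma-\frac23E+1\Big).
$$

This is negative at $E=3\Gamma+2$.

The orbits and their periods depend analytically on $E>0$, so the zeros of $\Psi$ are isolated. There is thus an $E_*$ in the interior of $I$ at which $\Psi$ changes from positive to negative. The interval $I$ does not depend on $\mu$.

### 3.5 A single free item is chaotic

Add to the limit system one item of weight zero. By (8), its coordinates $\zeta=(\hat p,\hat q)$ obey

$$
\hat p'=-\hat q,\qquad \hat q'=x_B(s)\big(e^{\hat p}-1\big),\qquad x_B(s)=\frac1{1-\mu+\mu e^{p_E(s)}} .
$$

In terms of its log-activity $u=\hat p+\log x_B$, this is a driven Toda oscillator:

$$
u''=1-e^u-f''(s),\qquad f(s)=U(p_E(s)). \tag{12}
$$

Solutions exist for all times, because the derivative of $u'^2/2+e^u-u$ is $-f''u'$. Let $P_E$ be the map that advances $\zeta$ by one period, starting when $p_E$ crosses zero upward. It is a smooth diffeomorphism of the plane.

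**Lemma 1.** *For every $\Gamma>0$ one can choose $\mu$ so that $P=P_{E_*}$ has a compact hyperbolic invariant set $\Omega$ with topological entropy $\sigma>0$.*

The proof is in Appendix A. We fix this $\mu$ and a closed disc $\mathcal B$ containing the unit neighborhood of $\Omega$.

We use hyperbolicity through the following shadowing property. There are $C_0$ and $\delta_0$ such that, for any $\delta\le\delta_0$, any orbit $(\omega_k)_{k\in\mathbb Z}$ in $\Omega$ and any errors $|e_k|\le\delta/C_0$, exactly one sequence satisfies

$$
\zeta_{k+1}=P(\zeta_k)+e_k,\qquad |\zeta_k-\omega_k|\le\delta\quad\text{for all }k . \tag{13}
$$

Indeed, hyperbolicity makes $(\xi_k)\mapsto(\xi_{k+1}-DP(\omega_k)\xi_k)$ invertible on bounded sequences, with a uniformly bounded inverse, so the contraction principle applies. By uniqueness and compactness, the solution depends continuously on $(e_k)$ in the product topology.

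We fix $\delta\le\min(\delta_0,1)$ so small that, for infinitely many $n$, the set $\Omega$ contains at least $e^{n\sigma/2}$ orbits that are pairwise $3\delta$-separated within $n$ steps.

### 3.6 Releasing a fixed fraction of the items

We return to the exact model. Leave $m=\lfloor\theta N\rfloor$ items free, put $\lfloor\mu(N-m)\rfloor$ items in A, and put the rest in B. Write $\zeta_i=(p_i,q_i)$ for the free items. Inside this invariant subspace, consider the section $\Sigma=\{p=0,\ q<0\}$.

**Lemma 2.** *There is a constant $Z$ such that the following holds for all small $\theta$ and all $N\ge N_1(\theta,w,y)$. Each*

$$
\Xi=(E,\bar\eta,z,\zeta_1,\dots,\zeta_m)\in I\times[-\sqrt\theta,\sqrt\theta]\times[-Z,Z]\times\mathcal B^m
$$

*specifies exactly one point of $\Sigma$. Its orbit first returns to $\Sigma$ at a time $\tau=T(E)+O(\theta)$, and all $x_j$ are $O(1)$ until then. The return point depends continuously on $\Xi$ and has coordinates*

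$$
\begin{aligned}
\zeta_i^+&=P_E(\zeta_i)+O(\theta), & |z^+|&\le Z,\\
E^+&=E+\frac\varepsilon w\big(\Psi(E)+O(\sqrt\theta)\big), & \bar\eta^+&=\bar\eta-\frac\varepsilon w\big(\tau\bar\eta+O(\theta)\big).
\end{aligned} \tag{14}
$$

*The constant $Z$, the admissible range of $\theta$ and the implied constants depend only on $\Gamma$.*

The proof is in Appendix B. The point of the lemma is that the error in the energy step carries the same factor $\varepsilon$ as the restoring term. This is what allows $\theta$ to stay fixed as $N\to\infty$.

We make the remaining choices in order.

1. Choose $E_-<E_*<E_+$ in $I$ such that $\Psi(E_-)>0>\Psi(E_+)$ and $|P_E-P|\le\delta/(2C_0)$ on $\mathcal B$ for all $E\in[E_-,E_+]$.
2. Choose $\theta$ so small that the error in $\zeta_i^+$ is at most $\delta/(2C_0)$, the error added to $\Psi$ is less than $\frac12\min|\Psi(E_\pm)|$, and the error added to $\tau\bar\eta$ is less than $\tau\sqrt\theta$.
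3. Take $N$ large.

With these choices, the return keeps $(E,\bar\eta,z)$ in the box

$$
\mathcal D=[E_-,E_+]\times[-\sqrt\theta,\sqrt\theta]\times[-Z,Z],
$$

for all positions of the free items in $\mathcal B$. For $z$ this is part of (14). For $\bar\eta$ it follows from (14) once $\varepsilon\tau/w\le1$. The step in $E$ points inward in a fixed neighborhood of either endpoint, and elsewhere it is too small to leave the interval.

Now assign to each free item $i$ an arbitrary orbit $(\omega_{i,k})_{k\in\mathbb Z}$ in $\Omega$. Let $\mathcal C$ be the set of sequences $(\Xi_k)_{k\in\mathbb Z}$ whose first three coordinates lie in $\mathcal D$ and which satisfy $|\zeta_{i,k}-\omega_{i,k}|\le\delta$. This set is convex, and compact in the product topology. Define a map of $\mathcal C$ into itself as follows.

- The first three coordinates at index $k+1$ are replaced by $(E^+,\bar\eta^+,z^+)(\Xi_k)$.
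- The sequence of item $i$ is replaced by the solution of (13) with errors $e_k=\zeta_i^+(\Xi_k)-P(\zeta_{i,k})$. By our choices, these errors are at most $\delta/C_0$.

The map is continuous, so the Schauder–Tychonoff theorem gives a fixed point. At a fixed point, $\Xi_{k+1}$ is the return of $\Xi_k$ for every $k$. We have obtained an exact solution of (1) in which each of the $m$ free items follows its own prescribed orbit.

### 3.7 Counting orbits and exponents

Consider the compact set of points of $\Sigma$ whose entire sequence of returns, forward and backward, lies in $\mathcal D\times\mathcal B^m$. For infinitely many $n$, it contains at least $e^{mn\sigma/2}$ orbits that are pairwise $\delta$-separated within $n$ returns. The return map on this set thus has entropy at least $m\sigma/2$, and it has an ergodic measure of entropy at least $m\sigma/3$.

By Abramov's formula [14], the entropy of the corresponding flow-invariant measure is this entropy divided by the mean return time. Return times are at most $\varepsilon T_1$ in the original time $t$, where $T_1=1+\max_IT(E)$. For large $N$, the entropy of the flow measure is therefore at least

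$$
c_0N\sqrt\beta,\qquad c_0=\frac{\theta\sigma}{4T_1}.
$$

This is the lower bound in (4).

On the support of this measure, $|x_i-1|\le X_0$ for a constant $X_0$ depending only on $\Gamma$. Let $k$ be the number of exponents larger than $c_0\sqrt\beta/4$. The other positive exponents add up to at most $c_0N\sqrt\beta/2$. Ruelle's inequality and (7) then give

$$
\tfrac12c_0N\le\tfrac12kX_0+o(N).
$$

Hence $k\ge c_0N/(2X_0)$ for large $N$, and we may take $c(\Gamma)=c_0\min\big(\frac14,\frac1{2X_0}\big)$.

Finally, $\Psi(E_\pm)$ depends continuously on $\Gamma$, and $P$ and $\Omega$ do not involve $\Gamma$ once $\mu$ and $E_*$ are fixed. The choices made for one value of $\Gamma$ therefore work for all nearby values. This gives the uniformity on compact sets and completes the proof of Theorem 2. ∎

## 4 Discussion

Theorem 2 concerns the entropy of the global attractor, which counts all orbits on it. The orbits that realize the lower bound lie in a subspace with two synchronized groups. We do not show that they attract a set of positive volume, so the sign of the Lyapunov exponent for a typical initial condition, which is what [2] measures, remains a numerical finding. Neither $c(\Gamma)$ nor $N_0$ is explicit, and the particular value $N=300$ is not certified.

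Maximality is established up to a constant factor, which does not locate a peak exactly. Along the curve $y=2.4(1-w)/w$ used for the fits in [2], $\Gamma$ tends to zero as $y\to\infty$. The law $\mathcal H_N\asymp N^{3/2}$ holds at each point of that curve beyond the Hopf line, but we do not obtain one constant for the whole curve.

Eq. (10) shows why the Hopf line bounds the construction. For $\Gamma\le0$, the function $\Psi$ is negative at all energies, so the two-group drive cannot sustain itself. We make no claim that the entropy vanishes there. The lifetime statistics of [2] are not addressed.

## 5 Conclusions

Memory alone makes identical competitors extensively chaotic. This holds at every point beyond the Hopf line once the number of items is large, including the range $y>10$ for which [2] did not evaluate Lyapunov exponents. The entropy is of order $N^{3/2}$, which is the largest order the equations allow. A fixed fraction of the items can follow independent chaotic itineraries, each at a rate of order $\sqrt N$, while the remaining items supply the drive.

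## References

[1] P. Lorenz-Spreen, B. M. Mønsted, P. Hövel, S. Lehmann, *Accelerating dynamics of collective attention*, Nat. Commun. 10, 1759 (2019).

[2] A. Rusu, C. Gros, B. Sándor, *Maximally chaotic competition for attention in the cultural domain*, arXiv:2608.11976 (2026).

[3] K. A. Takeuchi, H. Chaté, F. Ginelli, A. Politi, A. Torcini, *Extensive and subextensive chaos in globally coupled dynamical systems*, arXiv:1103.4536 (2011).

[4] W. L. Ku, M. Girvan, E. Ott, *Dynamical transitions in large systems of mean field-coupled Landau–Stuart oscillators*, Chaos 25, 123122 (2015).

[5] K. Höhlein, F. P. Kemeth, K. Krischer, *Lyapunov analysis of chimera states in globally coupled Stuart–Landau oscillators*, arXiv:1905.00218 (2019).

[6] D. Turaev, S. Zelik, *Analytical proof of space-time chaos in Ginzburg–Landau equations*, arXiv:1002.3406 (2010).

[7] G. L. Oppo, A. Politi, *Toda potential in laser equations*, Z. Phys. B 59, 111 (1985).

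[8] A. Ruiz-Herrera, P. J. Torres, *Periodic solutions and chaotic dynamics in forced impact oscillators*, SIAM J. Appl. Dyn. Syst. 12, 383 (2013).

[9] S. Marò, *Chaotic dynamics in an impact problem*, arXiv:2004.09948.

[10] D. Papini, F. Zanolin, *On the periodic boundary value problem and chaotic-like dynamics for nonlinear Hill's equations*, Adv. Nonlinear Stud. 4, 71 (2004).

[11] J. Hofbauer, K. Sigmund, *Evolutionary Games and Population Dynamics*, Cambridge University Press (1998).

[12] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer (1997), Ch. V.

[13] D. Ruelle, *An inequality for the entropy of differentiable maps*, Bol. Soc. Brasil. Mat. 9, 83 (1978).

[14] L. M. Abramov, *On the entropy of a flow*, Dokl. Akad. Nauk SSSR 128, 873 (1959).

[15] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51, 137 (1980).

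[16] A. Avila, S. Crovisier, A. Wilkinson, *$C^1$ density of stable ergodicity*, arXiv:1709.04983.

## Appendix A. Chaos of a driven item

We prove Lemma 1. Throughout, $E=E_*$ and $T=T(E_*)$. We shift time so that $p_E$ is maximal at $s=0$, which makes $f$ even. The shift changes the period map only by a smooth conjugacy.

### A.1 The drive is a sequence of short pulses

All limits in this subsection are for $\mu\to0$, uniformly in $E\in I$. The largest speed on the orbit (9) is $V=\sqrt{2E/\nu}\to\infty$, attained at $p=0$.

Let $p_\pm$ be the turning points. Convexity gives $U(p)\le Ep/p_\pm$ between $0$ and $p_\pm$. The time spent on the corresponding side of zero is therefore at most $4|p_\pm|/V$. From $U\ge\log\mu+(1-\mu)p$ and $U\ge\log(1-\mu)-\mu p$ we obtain

$$
p_+\le\frac{E+\log(1/\mu)}{1-\mu},\qquad |p_-|\le\frac{E-\log(1-\mu)}{\mu}.
$$

The time spent in $p>0$ thus tends to zero, and the time spent in $p\le0$ is at most $2V(1+o(1))$. The latter is also at least $2V(1-\mu)$, because $|p''|\le1/(1-\mu)$ there. Hence $T/V\to2$.

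While $p\le0$, we have $|f'|=|U'p'|\le\mu V\to0$. Let $\ell$ be the first positive time at which $f=E/2$. At that time $p>0$, so (11) gives

$$
|f'(\ell)|\ge(1-\mu)\big(1-e^{-\Gamma/4}\big)V/\sqrt2 .
$$

Choose an integer $n\ge4/(1-e^{-\Gamma/4})$, and then fix $\mu$ small. We obtain

$$
\begin{gathered}
T\ge9n^3,\qquad 0<\ell<1,\qquad f'(-\ell)=-f'(\ell)\ge T/n,\\
|f'(s)|\le1\quad\text{whenever }\operatorname{dist}(s,T\mathbb Z)\ge1 .
\end{gathered} \tag{A1}
$$

### A.2 Large peaks obey a bouncing rule

The function $f$ is now fixed, and implied constants may depend on it. A *peak* of a solution of (12) is a time $s$ with $u'=0$ and $u>0$. At a peak we write $e^u=W^2/2$ and $v=W-f'(s)$.

We claim that, for large $v$, the next peak $(s^+,v^+)$ exists, depends continuously on $(s,v)$, and satisfies

$$
s^+=s+2v+O(\rho),\qquad v^+=v-2f'(s^+)+O(\rho),\qquad \rho=\frac{\log W}{W}. \tag{A2}
$$

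Moreover, $u<0$ on $[s+1,s^+-1]$.

Put $H=u'^2/2+e^u$. Since $H'=(1-f'')u'$, the change of $H$ on a monotone stretch of $u$ is $O(|\Delta u|)$. We follow the solution through three stages, separated by the level $u=-4\log W$.

**Descent.** While $e^u\ge W^2/4$, we have $u''\le-W^2/5$, so this part lasts a time $O(1/W)$. From then on, down to the level, $H=W^2/2+O(\log W)$ forces $u'\le-W/2$. The level is reached at a time $s_a=s+O(\rho)$, with $u'=-W+O(\rho)$. Thus $(u+f)'(s_a)=-\tilde v$, where $\tilde v=v+O(\rho)$.

**Flight.** Below the level, $(u+f)''=1+O(W^{-4})$. At time $s_a+\tau$, with $\tau\le3W$ and before the level is reached again,

$$
u'=\tau-\tilde v-f'+O(W^{-3}),\qquad u+4\log W=\tau(\tau/2-\tilde v)+O(1).
$$

The first formula excludes a return for $\tau\le W/2$. The second then shows that the first return occurs at $\tau=2\tilde v+O(1/W)$. At this time $s_b$, the speed is $W_1=\tilde v-f'(s_b)+O(1/W)$.

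**Ascent.** As long as $u$ increases, $H=W_1^2/2+O(\log W)$. Hence $u'\ge W/2$ while $e^u\le W^2/4$. After that, $u''\le-W^2/5$ and $u'\le2W$. The next peak therefore occurs at $s^+=s_b+O(\rho)$, with $W^+=W_1+O(\rho)$.

Combining the three stages gives (A2). The peaks are nondegenerate maxima, separated by long flights, so continuity follows from the implicit function theorem.

### A.3 All itineraries occur

For an integer $k$, put $d=2v-kT$. Fix $k$ so large that, whenever $|d|\le2T$, the peak has $u>1$ and (A2) gives

$$
|s^+-s-kT-d|\le1,\qquad |d^+-d+4f'(s^+)|\le1 . \tag{A3}
$$

With $s$ taken modulo $T$, consider the two disjoint rectangles

$$
\mathcal R_\pm=\{(s,d):\ |s|\le\ell,\ |d\mp T/n|\le4n\}.
$$

Start at a peak $(s_0,d_0)\in\mathcal R_\pm$, and call the subsequent peaks $(s_j,d_j)$. By induction on $j$,

$$
|d_j-d_0|\le5j\quad(j<n),\qquad |s_j-s_0-j(kT+d_0)|\le3j^2\quad(j\le n).
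$$

Indeed, for $1\le j<n$, the second bound places $s_j$ within $8n^2$ of $\pm jT/n$ modulo $T$. By (A1), $s_j$ is then at distance at least one from $T\mathbb Z$, so $|f'(s_j)|\le1$. Eq. (A3) gives the next step.

Take a path in $\mathcal R_\pm$ joining its lower and upper edges, and put $\tilde s=s_n-(nk\pm1)T$. The second bound gives $\tilde s<-1$ at the lower end and $\tilde s>1$ at the upper end. Along some subpath, $\tilde s$ therefore runs from $-\ell$ to $\ell$ without leaving $[-\ell,\ell]$.

At $\tilde s=-\ell$, Eqs. (A1) and (A3) give

$$
d_n\le\frac Tn+9n-\frac{4T}{n}<-\frac Tn-4n .
$$

In the same way, $d_n>T/n+4n$ at $\tilde s=\ell$. For each of the two rectangles, the path thus has a subpath whose image after $n$ peaks crosses that rectangle from its lower to its upper edge.

Repeating this argument produces nested compact subpaths. For every infinite sequence of signs, their intersection gives a solution whose peaks number $0,n,2n,\dots$ lie in the rectangles with those signs. All these solutions stay in one compact set in forward time, since their flight times and peak heights are bounded.

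Suppose two sign sequences first differ at position $j$. Peak number $jn$ of both solutions lies within $\ell$ of the same multiple of $T$. Their next peaks are at least $2T/n-8n-4>1$ apart. At the earlier of these, one solution has $u>1$ and the other has $u<0$.

We thus have $2^j$ separated solutions within $j(nk+1)$ periods, for every $j$. On a compact forward-invariant set, $P$ has entropy at least $(\log2)/(nk+1)$.

### A.4 A hyperbolic set

By the variational principle, $P$ has a compactly supported ergodic measure of positive entropy. Ruelle's inequality for $P$ and $P^{-1}$ shows that one Lyapunov exponent of this measure is positive and the other is negative. Cutting off the vector field outside a large disc extends $P$, from a neighborhood of the support, to a smooth diffeomorphism of the sphere.

We use Katok's theorem [15] in the form given in [16, Thm. 3.3]. For a $C^2$ diffeomorphism of a compact manifold and an ergodic measure without zero exponents, there are horseshoes arbitrarily close to the support in Hausdorff distance, with topological entropy exceeding that of the measure minus an arbitrarily small amount. A horseshoe close enough to the support is a hyperbolic set of $P$ itself. This proves Lemma 1. ∎

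## Appendix B. The return map

We prove Lemma 2. Implied constants in $O(\cdot)$ depend only on $\Gamma$, through $\mu$, $I$ and $\mathcal B$. The symbol $o(1)$ denotes quantities that tend to zero as $N\to\infty$ at fixed $\theta,w,y$, uniformly in $\Xi$. For large $N$ they can be absorbed in $O(\theta)$.

### B.1 Coordinates on the section

Choose $R\ge1$ so that, on $[0,T_1]$, all relative coordinates in the limit system have modulus at most $R-1$, for every $E\in I$ and every initial $\zeta\in\mathcal B$. Put $Z=2R+2$.

The state is recovered from $z$, $\bar\eta$ and the relative coordinates by

$$
\bar x=1+\frac{\varepsilon z}{\kappa},\qquad x_j=\frac{\bar x\,e^{p_j}}{\overline{e^{p_j}}},\qquad \eta_j=q_j-\overline{q_j}+\bar\eta .
$$

Therefore

$$
E=\bar x-1-\log\bar x+\log\overline{e^{p_j}}-\overline{p_j}+\tfrac12\Big(\overline{q_j^2}-\overline{q_j}^{\,2}+\bar\eta^2\Big).
$$

At $p=0$, this is a quadratic polynomial in $q$ of the form

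$$
E=\tfrac12\big(\nu+O(\theta)\big)q^2+O(\theta)\,q+O(\theta).
$$

For $E\in I$ it has exactly one negative solution, $q=-\sqrt{2E/\nu}+O(\theta)$, which depends continuously on $\Xi$. The resulting point has $x_j>0$ and, for large $N$, $h_j=1+\varepsilon\eta_j>0$.

### B.2 Motion during one period

Consider the largest initial interval in $[0,T_1]$ on which $|p_j|,|q_j|\le R$, $|\bar\eta|\le1$ and $|z|\le Z$. On this interval, $\bar x=1+o(1)$ and $x_j=O(1)$. Also,

$$
|g|\le\max_j|\eta_j|\le Z-1 .
$$

For large $N$, the first equation in (6) points strictly inward at $|z|=Z$. The second shows that $\bar\eta$ changes by $o(1)$.

The free items have total weight at most $\theta$, so

$$
x_B=(1-\mu+\mu e^p)^{-1}+O(\theta).
$$

Apply Gronwall's inequality to (8), first for group A and then for each free item separately. Every pair $(p_j,q_j)$ stays within $O(\theta)$ of its counterpart in the limit system, with a constant independent of $m$. For small $\theta$, none of the bounds defining our interval can fail, so the interval is all of $[0,T_1]$.

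At $p=0$, Eq. (8) gives $p'=-q$ exactly. The first return to $\Sigma$ is therefore transversal. It occurs at $\tau=T(E)+O(\theta)$ and depends continuously on $\Xi$. The statements on $\zeta_i^+$ and $z^+$ follow.

### B.3 The slow variables

In relative coordinates,

$$
g=\overline{q_j}-\bar\eta-\frac{\overline{e^{p_j}q_j}}{\overline{e^{p_j}}}=U'(p_E)\,p_E'-\bar\eta(0)+O(\theta).
$$

The first expression, together with (6) and (8), shows that $g'=O(1)$. By (6),

$$
(z-g)'=-\frac{\kappa\bar x}{\varepsilon}(z-g)+O(1+\kappa\alpha),
$$

and hence $\int_0^\tau|z-g|\,ds=o(1)$.

The term $U'(p_E)p_E'$ is the derivative of a periodic function, so

$$
\int_0^\tau z\,ds=-\tau\bar\eta(0)+O(\theta).
$$

Insert this in the second equation of (6) and use $1+1/\kappa=1/w+o(1)$. The result is the formula for $\bar\eta^+$ in (14).

For the energy, we have

$$
\overline{(x-1)^2}=\frac{U'(p_E)^2}{\nu}+O(\theta),\qquad \overline{\eta^2}=\nu p_E'^2+O(\theta).
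$$

Since $z$ is bounded and $|\bar\eta(0)|\le\sqrt\theta$, we also have

$$
\int_0^\tau z^2\,ds=\oint\big(U'(p_E)p_E'\big)^2ds+O(\sqrt\theta).
$$

Integrating the last equation of (6) and using (10) gives

$$
E^+-E=\varepsilon\Big[\frac{\Psi(E)}{w}+\Big(\alpha+\frac1w\Big)O(\sqrt\theta)\Big].
$$

Finally, $w\alpha+1=\Gamma+w+1\le\Gamma+2$. This yields the formula for $E^+$ in (14), with an implied constant that depends only on $\Gamma$, and proves Lemma 2. ∎
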